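\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}

\newenvironment{thm}{\subsection{}\textbf{Theorem.}\ \em}{\smallskip}
\newenvironment{lem}{\subsection{}\textbf{Lemma.}\ \em}{\smallskip}
\newenvironment{cor}{\subsection{}\textbf{Corollary.}\ \em}{\smallskip}
\newenvironment{defn}{\subsection{}\textbf{Definition.}\ }{\smallskip}
\newenvironment{ex}{\subsection{}\textbf{Example.}\ }{\smallskip}
\newenvironment{pf}{\par\noindent\textbf{Proof.}\ }{\hfill$\Box$\par\smallskip}

\newcommand\bY{\mathbf{Y}}
\newcommand\bW{\mathbf{W}}
\newcommand\cY{\mathcal{Y}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\ei{\tilde e_i}
\newcommand\fii{\tilde f_i}
\newcommand\wt{\operatorname{wt}}
\newcommand\at[1]{\langle #1\rangle}

\begin{document}

\title[Highest weight crystals in Fock spaces]{Highest weight crystals in the Fock spaces\\ for $C_n^{(1)}$ and $A_{e-1}^{(1)}$}
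\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
\begin{quote}
We determine by explicit linear inequalities which tuples of coloured Young diagrams form the crystal $B(\Lambda)$, in types $C_n^{(1)}$ and $A_{e-1}^{(1)}$ and at every level. We also give a closed formula for the highest weight element of each connected component of the Fock space crystal.
\end{quote}

\section*{Introduction}

In \cite{MM} and \cite{JMMO}, highest weight crystals of type $A_{e-1}^{(1)}$ are realized by coloured Young diagrams. Fock spaces of type $C_n^{(1)}$ appear in \cite{KMM}, and Premat \cite{P} constructs the Fock space and its crystal base for every fundamental weight. There $B(\Lambda_k)$ is the set of diagrams that can be reached from the empty one by Kashiwara operators. Kim and Shin \cite{KS} use these diagrams to realize the fundamental crystals and to compute global bases. Taking tensor products, one obtains any $B(\Lambda)$ as the connected component of the empty tuple of diagrams. Up to conventions its elements are the Kleshchev multipartitions, which label the simple modules of the cyclotomic Hecke and KLR algebras of types $A$ and $C$ (see \cite{A}, \cite{EM}).

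This definition is recursive, and it is an old problem to recognize the elements of $B(\Lambda)$ directly. In type $A$ the answer at level one consists of the $e$-regular partitions \cite{MM}, and level two is settled in \cite{AKT} by means of Littelmann paths. For arbitrary level, the characterization in \cite{J} is recursive in the number of boxes, and the procedure for keys in \cite{JL} is recursive in the weight. A non-iterative criterion for all levels was recently obtained for $e=2$ in \cite{AIM}. In type $C_\infty$, level one is reduced in \cite{BMSS} to level two in type $A_\infty$. The explicit descriptions in \cite{JMMO} and \cite{FLOTW} concern a different ordering of the corners in type $A$, and the polyhedral realizations in \cite{K} use different coordinates. We know of no earlier non-recursive description for arbitrary level in type $C_n^{(1)}$, or in type $A_{e-1}^{(1)}$ with $e\geq 3$. We have not compared the level one case of our results with the realization in \cite{KS}.

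In this paper we give such a description in both types, for all ranks, levels and charges. A tuple lies in $B(\Lambda)$ if and only if it is regular and the lengths of its diagonals satisfy an explicit family of linear inequalities (Theorem \ref{main}). We then treat all the other components, by a formula for the highest weight element above any given tuple (Theorem \ref{greene}). This is an analogue of Greene's theorem \cite{G}; related formulas in finite type are in \cite{BZ} and \cite{BBO}. Finally we simplify the criterion for $B(\Lambda_0)$ in type $C_n^{(1)}$, and we show that already in this case no bound can be placed on the length of the inequalities (Theorem \ref{sharp}).

\section*{Preliminaries}
\setcounter{section}{1}\setcounter{subsection}{0}

\subsection{}
Let $\mathfrak g$ be of type $C_n^{(1)}$ with $n\geq2$, or of type $A_{e-1}^{(1)}$ with $e\geq 2$. We define a group $\Gamma$ of permutations of $\bbZ$ as follows.
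\begin{itemize}
\item In type $C$, put $e=2n$ and $I=\{0,\dots,n\}$, and let $\Gamma$ consist of the maps $t\mapsto \pm t+ej$, $j\in\bbZ$.
\item In type $A$, put $I=\{0,\dots,e-1\}$, and let $\Gamma$ consist of the maps $t\mapsto t+ej$, $j\in\bbZ$.
\end{itemize}
The \textbf{colour} of an integer is the unique element of $I$ in its $\Gamma$-orbit. Adjacent integers never have the same colour. Let $d_i$ be the order of the stabilizer of $i\in I$, and let $a_{ij}=\alpha_j(h_i)$ be the Cartan matrix. Then $d_ia_{ij}=d_ja_{ji}$, and for $i\neq j$ an integer of colour $j$ is adjacent to exactly $-a_{ij}$ integers of colour $i$.

\subsection{}
A \textbf{Young diagram of charge} $k\in\bbZ$ is the diagram $Y$ of a partition, in which the box in row $a$ and column $b$ has \textbf{content} $k+b-a$ and carries the colour of its content. We write $|Y|$ for the number of boxes. The \textbf{profile} of $Y$ is the function
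\[
x_Y(t)=|t-k|+2\,\#\{\text{boxes of $Y$ of content }t\},\qquad t\in\bbZ .
\]
It satisfies $x_Y(t+1)-x_Y(t)=\pm1$ and $x_Y(t)\equiv t-k \bmod 2$. We say that $Y$ has a \textbf{concave corner} at $t$ if a box of content $t$ can be added, that is, if $x_Y(t\pm1)=x_Y(t)+1$. It has a \textbf{convex corner} at $t$ if a box of content $t$ can be removed, that is, if $x_Y(t\pm1)=x_Y(t)-1$. Every corner satisfies $|t-k|\leq|Y|$. We call $Y$ \textbf{regular} if it does not have $e$ non-empty rows of the same length.

\subsection{}\label{rule}
Fix integers $k_1,\dots,k_\ell$, and let $\Lambda$ be the sum of the fundamental weights indexed by their colours. Let $\cY$ be the set of tuples $\bY=(Y_1,\dots,Y_\ell)$ in which $Y_m$ has charge $k_m$, and let $\phi$ be the tuple of empty diagrams. We put $|\bY|=\sum|Y_m|$, and call $\bY$ regular if every $Y_m$ is.

A \textbf{site} is a pair $u=(m,t)$ with $1\leq m\leq\ell$ and $t\in\bbZ$. Its colour is that of $t$, and we write $x(u)=x_{Y_m}(t)$ and $u\pm1=(m,t\pm1)$. Sites are ordered lexicographically. List the $i$-coloured corners of $\bY$ in increasing order, and repeatedly cancel a convex corner against a concave corner that immediately follows it. Then $\ei$ removes the box at the first surviving convex corner, and $\fii$ adds a box at the last surviving concave corner. The result is $0$ if there is no such corner.

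If $\bY$ has $n_i(\bY)$ boxes of colour $i$, its weight is $\wt\bY=\Lambda-\sum n_i(\bY)\alpha_i$. The number $(\wt \bY)(h_i)$ counts the concave minus the convex $i$-coloured corners. With these definitions $\cY$ is the crystal of a tensor product of $\ell$ Fock spaces, and the connected component of $\phi$ is isomorphic to $B(\Lambda)$; see \cite{MM}, \cite{P}, and \cite{EM} for arbitrary charges. From now on $B(\Lambda)$ denotes this component.

The cancellation rule has the following immediate consequences.
\begin{enumerate}
\item[(S1)] If $\ei$ acts at $u_0$, then there is a concave $i$-coloured corner between $u_0$ and any earlier convex $i$-coloured corner.
\item[(S2)] If $\fii$ acts at $u_0$, then there is a convex $i$-coloured corner between $u_0$ and any later concave $i$-coloured corner.
\item[(S3)] Let $S_i(u)$ be the number of convex minus the number of concave $i$-coloured corners at sites $\geq u$. If $S_i\leq0$ everywhere, then $\ei\bY=0$. Otherwise $\ei$ acts at the last site where $S_i$ is maximal.
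\end{enumerate}

\begin{lem}\label{regular}
If $\bY'=\ei\bY\neq0$, then $\bY$ is regular if and only if $\bY'$ is.
\end{lem}

\begin{pf}
Suppose that a box of content $t$ is removed from a row of length $b$ of $Y_m$. If only $\bY$ is regular, then $b\geq2$ and $Y_m$ has exactly $e-1$ rows of length $b-1$. So $Y_m$ has a convex corner at $t-e$, and its only corner between $t-e$ and $t$ is at $t-1$. This contradicts (S1). If only $\bY'$ is regular, then $Y'_m$ has exactly $e-1$ rows of length $b$. So $Y_m'$ has a concave corner at $t+e$, and its only corner between $t$ and $t+e$ is at $t+1$. Since $\fii\bY'=\bY$, this contradicts (S2).
\end{pf}

\section*{The crystal $B(\Lambda)$}
\setcounter{section}{2}\setcounter{subsection}{0}

We shall compare the diagrams $Y_m$ with all the translates of one another, and in type $C$ all the transposes, that preserve the colouring.

\begin{defn}
A \textbf{copy} is a pair $Z=(m,\gamma)$ with $1\leq m\leq \ell$ and $\gamma\in\Gamma$. For $s\in\bbZ$ we put
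\[
k(Z)=\gamma(k_m),\qquad Z\at s=(m,\gamma^{-1}(s)),\qquad x_Z(s)=x(Z\at s).
\]
Thus $x_Z$ is the profile of $Y_m$, or of its transpose, taken with charge $k(Z)$.

A \textbf{route} of length $r\geq1$ is a sequence $(Z_0,s_1,Z_1,\dots,s_r,Z_r)$ of copies and integers such that
\begin{enumerate}
\item[(i)] $Z_{j-1}\at{s_j}\leq Z_j\at{s_j}$ for $1\leq j\leq r$, and
\item[(ii)] $(s_{j+1}-s_j)\,(k(Z_j)-k(Z_0))\geq0$ for $1\leq j<r$.
\end{enumerate}
Its \textbf{width} is the largest of the numbers $|s_j-k(Z)|$, for $1\leq j\leq r$ and $Z\in\{Z_0,Z_{j-1},Z_j\}$.
\end{defn}

The set of routes depends only on the charges, and not on $\bY$.

\begin{thm}\label{main}
A tuple $\bY\in\cY$ belongs to $B(\Lambda)$ if and only if it is regular and
\begin{equation}\label{ineq}
\sum_{j=1}^r\big(x_{Z_{j-1}}(s_j)-x_{Z_j}(s_j)\big)\;\leq\;|k(Z_r)-k(Z_0)|
\end{equation}
for every route $(Z_0,s_1,\dots,s_r,Z_r)$. It is enough to consider the routes of width at most $2|\bY|$ in which $Z_0$ has the form $(m,\mathrm{id})$.
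\end{thm}

\begin{ex}
Take type $C_2^{(1)}$, $\ell=1$ and $k_1=0$, and denote a copy by its element of $\Gamma$. For $a\geq0$, the route $(\mathrm{id},\,-a,\ t\mapsto-t)$ gives $x(-a)\leq x(a)$. This excludes the partitions $(1,1)$, $(2,1,1)$ and $(2,2,1)$. The route
\[
(\mathrm{id},\ -3,\ t\mapsto-4-t,\ -4,\ t\mapsto-t)
\]
gives $x(-3)+x(0)\leq x(-1)+x(4)$. For the regular, self-conjugate partition $(4,2,1,1)$ this reads $5+4\leq3+4$, so that partition is not in $B(\Lambda_0)$.
\end{ex}

\subsection{}\label{points}
To prove the theorem we replace the inequalities by a dual condition. Fix a copy $Z_0$ and put $k=k(Z_0)$.

A \textbf{point} is a pair $P=(u,s)$ consisting of a site and an integer of the same colour. We call $s$ the \textbf{height} of $P$, and write $x(P)=x(u)$. The points of a copy $Z$ are the points $(Z\at s,s)$. Every point lies on one or two copies. Two points of $Z$ whose heights $s,s'$ differ by $1$ are called \textbf{neighbours}, and we draw an \textbf{arrow} from the first to the second if
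\[
(s'-s)(k(Z)-k)\geq0 .
\]
The two neighbours $Q,Q'$ of $P=(u,s)$ on a copy $Z$ have the heights $s\pm1$, and have the sites $u\pm1$ in some order. They can be named so that $Q'\to P\to Q$ along $Z$; both namings are possible when $k(Z)=k$.

Let $\Omega_R$ be the finite set of points $((m,t),s)$ with $|s-k|\leq R$ and $|t-k_m|\leq R$. The neighbours of a point of $\Omega_R$ lie in $\Omega_{R+1}$. The points of a copy $Z$ that lie in $\Omega_R$ are those with $|s-k|\leq R$ and $|s-k(Z)|\leq R$, so their heights form an interval.

A \textbf{potential} for $\bY$ on $\Omega_R$ is a map $X:\Omega_R\to\bbZ\cup\{-\infty\}$, whose finite values at height $s$ are congruent to $s-k$ modulo $2$, such that
\begin{enumerate}
\item[(P1)] $X(u,s)\leq X(u',s)$ whenever $u\leq u'$,
\item[(P2)] $X-x$ weakly increases along every arrow, and
\item[(P3)] $X-x\leq|k(Z)-k|$ on every copy $Z$, with equality on $Z_0$.
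\end{enumerate}

The next lemma is an instance of the usual duality between potentials and longest paths in a graph.

\begin{lem}\label{dual}
There is a potential for $\bY$ on $\Omega_R$ if and only if \eqref{ineq} holds for all routes of width at most $R$ that start with $Z_0$.
\end{lem}

\begin{pf}
Let $X$ be a potential, and follow $X-x$ along such a route. It equals $0$ at the point of $Z_0$ of height $s_1$. When we pass from $Z_{j-1}$ to $Z_j$ at height $s_j$, it increases by at least $x_{Z_{j-1}}(s_j)-x_{Z_j}(s_j)$, by (i) and (P1). It does not decrease along $Z_j$ from height $s_j$ to height $s_{j+1}$, by (ii) and (P2). At the end it is at most $|k(Z_r)-k|$, by (P3). This gives \eqref{ineq}.

Conversely, for $P\in\Omega_R$ let $X(P)-x(P)$ be the maximum of the left side of \eqref{ineq} over all such routes with $(Z_r\at{s_r},s_r)=P$, or $-\infty$ if there is none. The maximum exists by \eqref{ineq}. The left side of \eqref{ineq} is congruent to $k-k(Z_r)$ modulo $2$, and $x(P)\equiv s_r-k(Z_r)$, so $X$ has the required parity.

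Appending $(s_r,Z)$ to a route ending at $P$, where $Z$ is a copy through a later point of the same height, gives (P1). If instead $Z$ passes through $P$, the sum is unchanged, and we obtain the inequality in (P3). Appending $(s_r,Z,s',Z)$ gives (P2) for an arrow along $Z$ from $P$ to height $s'$. Finally, the routes $(Z_0,s,Z_0)$ give the equality in (P3).
\end{pf}

\begin{lem}\label{transport}
Let $\bY'\neq0$ be $\ei\bY$ or $\fii\bY$, and let $R\geq|\bY|$. If $\bY$ has a potential on $\Omega_{R+1}$, then $\bY'$ has a potential on $\Omega_R$.
\end{lem}

\begin{pf}
Let $X$ be the given potential, and let $u_0$ be the site at which the operator acts. The profile $x'$ of $\bY'$ differs from $x$ only at $u_0$, where it is smaller by $2$ for $\ei$ and larger by $2$ for $\fii$. For a point $P\in\Omega_R$ of colour $i$, put
\[
L(P)=x(P)+\max_{Q\to P}\big(X(Q)-x(Q)\big),\qquad
U(P)=x(P)+\min_{P\to Q}\big(X(Q)-x(Q)\big).
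\]
By (P2) we have $L\leq X\leq U$. The finite values of $L$ and $U$ have the parity prescribed for $X$. Define $L'$ and $U'$ in the same way with $x'$ in place of $x$. The neighbours $Q$ do not have colour $i$, so $L',U'$ differ from $L,U$ only at the site $u_0$, where they are shifted in the same way as the profile. We claim that
\begin{equation}\label{claim}
L'(u,s)\leq U'(u',s)
\end{equation}
for all points $(u,s),(u',s)\in\Omega_R$ of colour $i$ with $u\leq u'$.

Granting this, put $X'=X$ at the points whose colour is not $i$, and $X'(u,s)=\max_{v\leq u}L'(v,s)$ at the others, the maximum being taken within $\Omega_R$. Then $X'$ satisfies (P1). Also $L'\leq X'\leq U'$, which gives (P2). At a point of colour $i$, the value of $X'-x'$ lies between the values of $X-x$ at its two neighbours on any copy. This gives (P3), so $X'$ is a potential for $\bY'$.

It remains to prove \eqref{claim}. Suppose that it fails at height $s$. Since $R\geq|\bY|$, we have $(v,s)\in\Omega_R$ for every $i$-coloured corner $v$ of $\bY$. Put $P_0=(u_0,s)$.

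\smallskip
\textbf{Case 1.} $\bY'=\ei\bY$. Here $u<u'=u_0$, and by parity $L(u,s)=U(P_0)=A$ for some integer $A$. By (P1), $X(v,s)=A$ for all $(v,s)\in\Omega_R$ with $u\leq v\leq u_0$.

Choose arrows $Q'\to P_0\to Q$ along one copy, with $Q$ attaining the minimum in $U(P_0)$. As $u_0$ is convex, $x(Q)=x(Q')=x(u_0)-1$. Hence $X(Q)=A-1$, and $X(Q')\leq A-1$ by (P2). The points $Q,Q'$ occupy both of the heights $s\pm1$, and their sites are at least $u_0-1$. If $(v,s)\in\Omega_R$ and $v<u_0$, then $v\pm1\leq u_0-1$. So (P1) gives
\[
X(Q'')\leq A-1\quad\text{for every neighbour $Q''$ of $(v,s)$.}
\]

Now let $u\leq v<u_0$. For every arrow $(v,s)\to Q''$, (P2) gives
\[
A-x(v)\leq X(Q'')-x(Q'')\leq A-1-x(Q''),
\]
so $x(Q'')<x(v)$. In particular $v$ is not a concave corner.

Next take an arrow $Q''\to(u,s)$ attaining the maximum in $L(u,s)$. Then $x(Q'')=x(u)+X(Q'')-A<x(u)$. The opposite neighbour on the same copy is the head of an arrow from $(u,s)$, so $x$ is smaller than $x(u)$ there too. Thus $u$ is a convex $i$-coloured corner, and there is no concave one between $u$ and $u_0$. This contradicts (S1).

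\smallskip
\textbf{Case 2.} $\bY'=\fii\bY$. Here $u=u_0<u'$ and $L(P_0)=U(u',s)=A$ for some integer $A$. Again $X(v,s)=A$ for all $(v,s)\in\Omega_R$ with $u_0\leq v\leq u'$.

Choose arrows $Q'\to P_0\to Q$ along one copy, with $Q'$ attaining the maximum in $L(P_0)$. As $u_0$ is concave, $X(Q')=A+1$ and $X(Q)\geq A+1$. By (P1), $X(Q'')\geq A+1$ for every neighbour $Q''$ of a point $(v,s)\in\Omega_R$ with $v>u_0$.

If $u_0<v\leq u'$, then (P2) gives $x(Q'')>x(v)$ for every arrow $Q''\to(v,s)$, so $v$ is not convex. An arrow $(u',s)\to Q''$ attaining $U(u',s)$ has $x(Q'')=x(u')+X(Q'')-A>x(u')$. Together with the opposite neighbour, this shows that $u'$ is concave. This contradicts (S2).
\end{pf}

\subsection{}\textbf{Proof of Theorem \ref{main}.}
For the empty tuple we have $x_Z(s)=|s-k(Z)|$. The function $|s-k|-|s-k(Z)|$ is bounded by $|k(Z)-k|$. It weakly increases in $s$ if $k(Z)\geq k$, and weakly decreases if $k(Z)\leq k$. So $X(u,s)=|s-k|$ is a potential for $\phi$ on every $\Omega_R$, for any choice of $Z_0$. By Lemma \ref{transport}, every $\bY\in B(\Lambda)$ has a potential on every $\Omega_R$. By Lemmas \ref{regular} and \ref{dual}, it is regular and satisfies \eqref{ineq} for all routes.

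Conversely, suppose that $\bY$ is regular and satisfies \eqref{ineq} for the routes in the last sentence of the theorem. By Lemma \ref{dual} it has a potential on $\Omega_{2|\bY|}$ for each $Z_0=(m,\mathrm{id})$. Apply operators $\ei$ until a highest weight element $\bW$ is reached. This takes at most $|\bY|$ steps. By Lemmas \ref{regular}, \ref{transport} and \ref{dual}, $\bW$ is regular and satisfies \eqref{ineq} for all routes of width at most $|\bY|$ starting with such a $Z_0$. We must show that $\bW=\phi$.

Suppose not. Let $W_m$ be the last non-empty diagram, and put $k=k_m$ and $Z_0=(m,\mathrm{id})$. Let $t_0$ be the last convex corner of $W_m$ and $t_1$ its last concave corner. Then
\[
t_1>k,\qquad 0<t_1-t_0<e,\qquad x_{W_m}(t_0)-x_{W_m}(t_1)=t_1-t_0,
\]
where $t_1-t_0<e$ comes from regularity. The corner $(m,t_0)$ must be cancelled by a later corner of the same colour. The later corners are $(m,t_1)$ and the $(m',k_{m'})$ with $m'>m$, so there are two cases. All the routes used below have width at most $|\bW|$.

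\smallskip
\textbf{Case 1.} $\gamma(k_{m'})=t_0$ for some $m'>m$ and $\gamma\in\Gamma$. The route $(Z_0,t_0,(m',\gamma))$ gives $x_{W_m}(t_0)\leq|t_0-k|$. This is false, because $W_m$ has a box of content $t_0$.

\smallskip
\textbf{Case 2.} $t_0$ and $t_1$ have the same colour. Since $0<t_1-t_0<e$, we are in type $C$, the midpoint $h=(t_0+t_1)/2$ is a multiple of $n$, and $\gamma(t)=2h-t$ belongs to $\Gamma$. Put $Z_1=(m,\gamma)$, so that $k(Z_1)-k=2(h-k)$ and $Z_1\at{t_0}=(m,t_1)$.

\textbf{Case 2 (a).} If $h<k$, the route $(Z_0,t_0,Z_1)$ gives $t_1-t_0\leq2k-t_0-t_1$. This says that $t_1\leq k$, which is false.

\textbf{Case 2 (b).} If $h\geq k$, then $(Z_0,t_0,Z_1,h,Z_0)$ is a route. It gives $t_1-t_0\leq0$, which is false.

\smallskip
Hence $\bW=\phi$ and $\bY\in B(\Lambda)$. \hfill$\Box$

\medskip
\textbf{Note.} By Lemma \ref{dual}, the inequalities for a given $\bY$ amount to the solvability of $\ell$ finite systems of difference constraints, each with $O(\ell|\bY|^2)$ unknowns. We do not claim that the family \eqref{ineq} is irredundant.

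\section*{The connected components of the Fock space crystal}
\setcounter{section}{3}\setcounter{subsection}{0}

We now drop all assumptions on $\bY$ and compute the highest weight element of its component.

\begin{defn}
A \textbf{column} is a pair $\tau=(m,b)$ with $1\leq m\leq\ell$ and $b\geq1$. It stands for the $b$-th column of $Y_m$, which may be empty, and we put $\tau^+=(m,b+1)$. Order the columns lexicographically and adjoin a largest element $\infty$.

Let $\bY^\tau$ be obtained from $\bY$ by deleting all columns before $\tau$, keeping the contents of the remaining boxes. It is a tuple of Young diagrams of charges $k_m+b-1,k_{m+1},\dots,k_\ell$. Let $w_i(\tau)$ be the number of convex minus the number of concave $i$-coloured corners of $\bY^\tau$, and let $w_i(\infty)=0$.

For $p\in I$, consider the infinite quadrant of boxes $B=(a,b)$, $a,b\geq1$, with contents $p+b-a$ and corresponding colours $i(B)$. A \textbf{$p$-filling} $T$ assigns a column or $\infty$ to every box of the quadrant, so that the entries weakly increase downwards and to the right, and all but finitely many are $\infty$. Put
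\[
G_p(\bY)=\frac1{d_p}\,\max_T\ \sum_B d_{i(B)}\,w_{i(B)}(T(B)),\qquad G(\bY)=\sum_{p\in I}G_p(\bY),
\]
where $T$ runs over the $p$-fillings.
\end{defn}

\begin{thm}\label{greene}
Let $\bY\in\cY$, and let $\bW$ be the highest weight element of its connected component. The maxima above exist, and
\[
\wt\bW=\wt\bY+\sum_{p\in I}G_p(\bY)\,\alpha_p .
\]
Moreover, column $\tau$ of $\bW$ is shorter than column $\tau$ of $\bY$ by $G(\bY^\tau)-G(\bY^{\tau^+})$ boxes.
\end{thm}

The proof optimizes one diagonal of $T$ at a time, as in the proof that last passage values are invariant under the Pitman transform (see \cite{DOV}). We write $[\,\cdot\,]$ for $1$ or $0$ according as a statement is true or false.

\smallskip
\begin{pf}
Let $u(\tau)$ be the site of the position just below column $\tau$ of $\bY$. The first corner of $\bY^\tau$ is a concave one at $u(\tau)$, and its other corners are those of $\bY$ after $u(\tau)$. Hence
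\[
w_i(\tau)=S_i(u(\tau)+1)-[u(\tau)\text{ has colour }i].
\]
If $\ei\bY=0$, then $w_i\leq0$ by (S3). Otherwise, suppose that $\ei$ removes the bottom box of column $\sigma$, and let $M\geq1$ be the maximum of $S_i$. This box is at the site $u(\sigma)+1$, and the next corner of $\bY$ is the concave one at $u(\sigma^+)$. So (S3) gives
\begin{equation}\label{cols}
w_i\leq M,\qquad w_i(\sigma)=M,\qquad w_i(\sigma^+)=M-1,\qquad w_i(\tau)\leq M-1\ \text{ for }\tau>\sigma .
\end{equation}
In particular, $G_p$ vanishes on highest weight elements. We shall show that for $\bY'=\ei\bY\neq0$,
\begin{equation}\label{step}
G_p(\bY')=G_p(\bY)-\delta_{ip}.
\end{equation}
Reading the maxima as suprema for the moment, this also proves that they are finite, and hence attained.

Let $w'_j$ be the functions attached to $\bY'$. Since $w_j(\tau)=-(\wt\bY^\tau)(h_j)$, we have
\[
w_j'(\tau)=w_j(\tau)-a_{ji}[\tau\leq\sigma].
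\]
Fix the entries of a $p$-filling $T$ in the boxes whose colour is not $i$. No two $i$-coloured boxes are adjacent. So the entry of each $i$-coloured box $B$ can be chosen independently in an interval $[\lambda_B,\mu_B]$. Here $\mu_B$ is the smaller of the entries to the right of and below $B$, and $\lambda_B$ is the largest entry immediately to the left of or above $B$. For $B=(1,1)$ we take $\lambda_B$ to be the first column. We claim that
\begin{equation}\label{interval}
\max_{[\lambda_B,\mu_B]}w'_i=\max_{[\lambda_B,\mu_B]}w_i-[\lambda_B\leq\sigma]-[\mu_B\leq\sigma].
\end{equation}
This is clear if $\mu_B\leq\sigma$ or $\lambda_B>\sigma$. Otherwise the interval contains $\sigma$ and $\sigma^+$, and by \eqref{cols} the two maxima are $M-1$ and $M$.

Since $d_ja_{ji}=d_ia_{ij}$, passing from $\bY$ to $\bY'$ increases the contribution of the boxes of the other colours by $d_i\sum_s N_s$. Here $s$ runs over the integers of colour $i$, and $N_s$ is the number of boxes of content $s\pm1$ with entry at most $\sigma$.

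Let $B_1,B_2,\dots$ be the boxes of content $s$, from the top. The two boxes to the right of and below $B_r$ have the entries $\mu_{B_r}$ and $\lambda_{B_{r+1}}$. If $s=p$, these are all the boxes of content $s\pm1$, and $\lambda_{B_1}\leq\sigma$. If $s\neq p$, there is one more, whose entry is $\lambda_{B_1}$. Therefore
\[
N_s=\sum_{r\geq1}\big([\lambda_{B_r}\leq\sigma]+[\mu_{B_r}\leq\sigma]\big)-[s=p].
\]
Together with \eqref{interval}, this shows that the best value compatible with the fixed entries drops by exactly $d_i\delta_{ip}$. This proves \eqref{step}, and the formula for $\wt\bW$ follows.

By \eqref{cols}, $\ei$ acts on the last column at which $w_i$ is maximal, provided that the maximum is positive. The function $w_i$ for $\bY^\tau$ is the restriction of that for $\bY$. So $\ei$ either leaves $\bY^\tau$ unchanged or acts on it as $\ei$, and $\bW^\tau$ is a highest weight element. Applying \eqref{step} to $\bY^\tau$, we see that $|\bY^\tau|-G(\bY^\tau)$ is constant on the component, with value $|\bW^\tau|$. Subtracting the same identity for $\tau^+$ gives the length of column $\tau$ of $\bW$.
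\end{pf}

\begin{cor}
Two tuples lie in the same connected component of $\cY$ if and only if they have the same numbers $|\bY^\tau|-G(\bY^\tau)$ for all columns $\tau$. In particular, $\bY\in B(\Lambda)$ if and only if $G(\bY)=|\bY|$.
\end{cor}

\section*{The crystal $B(\Lambda_0)$ for $\mathfrak g$ of type $C_n^{(1)}$}
\setcounter{section}{4}\setcounter{subsection}{0}

In this section $\mathfrak g$ has type $C_n^{(1)}$, $\ell=1$ and $k_1=0$. Points are then pairs $(t,s)$ of integers of the same colour, and copies are the lines $s=\pm t+ej$. We call the lines $s=\pm t$ the \textbf{axes}. A unit interval $[t,t+1]$ is a \textbf{descent} of $Y$ if $x(t+1)<x(t)$, and an \textbf{ascent} otherwise.

\begin{defn}
A \textbf{zigzag} is a walk through points of the wedge $|t|\leq s$, from $(0,0)$ to some point $(b,b)$. Its moves are \textbf{right steps} and \textbf{left steps} $(t,s)\to(t\pm1,s+1)$ along copies, and \textbf{jumps} $(t,s)\to(t',s)$ with $t<t'$. We write $\lambda$ for its number of left steps, and $\beta$ for the number of descents that it jumps over, counted with multiplicity.
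\end{defn}

\begin{thm}\label{basic}
A Young diagram $Y$ of charge $0$ belongs to $B(\Lambda_0)$ if and only if
\begin{enumerate}
\item[(a)] $Y$ is regular,
\item[(b)] $x(t)\leq x(t')$ whenever $0\leq t<t'$ have the same colour, and
\item[(c)] $\beta\leq\lambda$ for every zigzag.
\end{enumerate}
Moreover, if \textup{(b)} holds and \textup{(c)} holds for the zigzags with at most $N+1$ jumps, then \eqref{ineq} holds for all routes of length at most $N$.
\end{thm}

\begin{pf}
Applying an element of $\Gamma$ to a whole route does not change \eqref{ineq}, so we may assume that $Z_0$ is the line $s=t$. On a copy $Z$ we have $s^2-t^2=k(Z)(2s-k(Z))$. So the arrows of \ref{points} are the unit steps along copies that do not decrease $s^2-t^2$. A route of length $r$ therefore gives a walk that starts on $Z_0$ and consists of arrows and at most $r$ jumps. Conversely, every such walk comes from some route. The left side of \eqref{ineq} is the \textbf{gain} of the walk, that is, the sum of $x(t)-x(t')$ over its jumps.

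Along a zigzag, $s-t$ begins and ends at $0$. It grows by $2$ at a left step, is unchanged by a right step, and drops at a jump by the length of the jump. So the jumps have total length $2\lambda$, and the gain is $2(\beta-\lambda)$. A zigzag is a walk of the above kind that ends on $Z_0$, so (c) is necessary by Theorem \ref{main}.

If $0\leq t<t'$ are consecutive integers of one colour, then $h=(t+t')/2$ is a multiple of $n$. Let $Z_1$ be the reflection in $h$. The route $(Z_0,t,Z_1,h,Z_0)$ gives $x(t)\leq x(t')$, so (b) is necessary.

It remains to prove the last statement, since sufficiency then follows from Theorem \ref{main}. Cut the walk of a route of length at most $N$ wherever it meets an axis, splitting jumps if necessary. A step cannot cross an axis without meeting it, because $s\pm t$ is even at every point. Discard the steps along the axes. No piece enters the wedge $t<-|s|$, since jumps go to the right and arrows do not decrease $s^2-t^2$. A piece in the wedge $t\geq|s|$ has gain at most $0$, by (b). Up to the symmetry $s\mapsto-s$, every other piece lies in the wedge $|t|\leq s$, where all arrows off the axes go upwards. Prefix to such a piece the steps along an axis from $(0,0)$ to its starting point.

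If the piece ends on an axis, we obtain a zigzag with at most $N$ jumps, so its gain is at most $0$. Otherwise it is the last piece, and it ends on $Z_r$ with $k(Z_r)>0$. Continue upwards along $Z_r$ until $x(t)=|t|=s-k(Z_r)$ and $x(s)=s$, and then jump to $(s,s)$. This jump has gain $-k(Z_r)$, and we obtain a zigzag with at most $N+1$ jumps. So the last piece has gain at most $k(Z_r)$. Adding the gains of all the pieces gives \eqref{ineq}.
\end{pf}

The proof of Theorem \ref{main} excludes the highest weight elements by routes of length at most two. One might hope that short routes suffice in general, but they do not.

\begin{thm}\label{sharp}
For every $n\geq2$ and $N\geq1$ there is a regular Young diagram of charge $0$ that satisfies \eqref{ineq} for all routes of length at most $N$, and does not belong to $B(\Lambda_0)$.
\end{thm}

\begin{pf}
Let $W\geq2N+2$ be a multiple of $e$, and put $\Delta=6eW$. We define $Y$ by its profile.
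\begin{itemize}
\item The ascents to the left of $0$ are the $W$ unit intervals in $[-W,0]$ and the intervals $[-W-ej,-W-ej+1]$ for $1\leq j\leq W$.
\item The descents to the right of $0$ are the unit intervals in $[j\Delta,j\Delta+2]$ for $1\leq j\leq W$.
\end{itemize}
There are $2W$ intervals of each kind, so this defines a diagram of charge $0$. After the first ascent there are never $e$ consecutive descents, so $Y$ is regular.

We first note that
\begin{equation}\label{mono}
x(t)\leq x(t')\quad\text{whenever $-W\leq t<t'$ have the same colour.}
\end{equation}
Indeed, for consecutive $t,t'$ of one colour, $[t,t']$ has even length at most $e$ and is centred at a multiple of $n$. It contains at most two descents. If its length is $2$ it contains at most one, since $j\Delta+1$ is not a multiple of $n$. In particular, (b) holds.

\smallskip
\textbf{A long zigzag violates (c).} Put $a=W+eW-1$. Take $a$ left steps to $(-a,a)$ and jump to $(e-1-W,a)$, passing over $(e-1)W$ descents. We are now on the copy $s-t=2W+eW-e$, and this number is at least $eW$. Continue by right steps, making a jump of length $e$ at each of $t=\Delta,2\Delta,\dots,W\Delta$. Finally jump to the axis $s=t$. This zigzag has $\lambda=a$ and $\beta=(e-1)W+2W=a+1$. Hence $Y\notin B(\Lambda_0)$.

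\smallskip
\textbf{Short zigzags satisfy (c).} Suppose that a zigzag with at most $N+1$ jumps ends at $(b,b)$ and has $\beta>\lambda$. Let $\lambda_+$ and $\lambda_-$ count its left steps across ascents and across descents, and let $\rho$ count its right steps across descents. Let $D\leq2W$ be the number of descents in $[0,b]$. Counting crossings of descents with sign gives $\beta+\rho-\lambda_-=D$. Hence $\beta-\lambda=D-\rho-\lambda_+$, and so
\begin{equation}\label{few}
\rho+\lambda_+<D\leq2W .
\end{equation}

The gain is positive, so by \eqref{mono} the zigzag reaches some $t<-W$. Therefore $\lambda_+\geq W$, and $D-\rho>W\geq2(N+1)$. At least $D-\rho$ of the descents in $[0,b]$ are jumped over, so a single jump passes over three of them. That jump has length at least $\Delta$. As the jumps have total length $2\lambda$, we get $\lambda\geq3eW$.

On the other hand $\lambda_+<2W$, so the zigzag never crosses the first ascent. Hence every maximal run of consecutive left steps across descents has fewer than $e$ steps. Each such run is followed by a left step across an ascent, a right step across a descent, or a jump. By \eqref{few} there are fewer than $2W+N+1$ runs, and so
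\[
\lambda<2W+(e-1)(2W+N+1)<3eW .
\]
This is a contradiction. The result now follows from the last statement of Theorem \ref{basic}.
\end{pf}

\end{document}
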